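# Manifestly gauge invariant QED to all loops at order 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the β function of a manifestly gauge invariant exact renormalisation group for massless QED to all loops, at next-to-leading order in the inverse number of flavours. The flow is finite in four dimensions, and its smooth, compactly supported cutoff profiles are left unspecified. When the photon and fermion cutoffs are well separated the answer is one explicit integral. For all profiles, a single moment of the fermion cutoff decides whether the series can be summed. If the moment vanishes, the series converges. Otherwise its Borel transform has infinitely many poles on the positive axis, whose residues we find exactly. This happens for every non-negative fermion cutoff, contrary to an earlier argument that such β functions are resummable.

## 1 Introduction and Conclusions

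Our aim is to carry the manifestly gauge invariant calculation of the QED β function to arbitrarily high loop order. Arnone, Morris and Rosten [1] formulated an exact renormalisation group (ERG) for QED that needs no gauge fixing, and obtained from it the one-loop coefficient. The Yang-Mills version has been evaluated at two loops [2], and a diagrammatic expression exists for the higher coefficients [3]. Without evaluating these coefficients, Rosten [4] argued that the QED β function of such flows admits no power corrections and must therefore be resummable.

The gradient flow ERG also keeps gauge invariance manifest. It reproduces the one-loop coefficient [5]. Within a truncation, it has been solved at leading and partly next-to-leading order in the flavour expansion, and numerically at fixed flavour number, though that truncation misses the two-loop coefficient [6]. Its coupling can also be normalised to equal the effective charge, in which case unitarity makes β non-negative [7]. Here, as in [1, 4], the coupling is the coefficient of $F^2$ in the Wilsonian action. As far as we know, the β function of this coupling has not been evaluated beyond two loops in any manifestly gauge invariant ERG.

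For $N$ flavours and coupling $g(\Lambda)$, write

$$
\lambda=\frac{Ng^2}{12\pi^2},\qquad 
\Lambda^2\frac{d\lambda}{d\Lambda^2}=\lambda^2\Big[1+\frac{9}{4N}\Phi(\lambda)+O(N^{-2})\Big],\qquad \Phi=\sum_{n\ge1}\Phi_n\lambda^n. \tag{1.1}
$$

Our flow contains a photon cutoff $c=1-\theta$ and a fermion cutoff $K$, the latter supported in $[0,1]$. Define

$$
m=\int_0^\infty\! dx\,x^2K(x),\qquad \kappa=-\int_0^\infty\! dx\,K'(x)\ln x,\qquad \ell=\kappa+\frac53. \tag{1.2}
$$

We obtain three results.

First, we determine every $\Phi_n$. Call the cutoffs *separated* if $c=1$ on $[0,4]$. In that case $\Phi$ is the expansion in $\lambda$ of

$$
\Phi(\lambda)=\int_0^\infty\frac{dy}{y}\,
\frac{\lambda y\theta'-\lambda^2c\,\theta+3m\lambda^2\theta^2/y^3}
{\big[1-\lambda\theta\,(\ln y-\ell-m/y^3)\big]^2}. \tag{1.3}
$$

The formula for general cutoffs is (4.12).

Secondly, for separated cutoffs and any $N$, the first three coefficients of $\beta=\Lambda\,dg/d\Lambda=\sum_n\beta_ng^{2n+1}$ are

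$$
\beta_1=\frac{N}{12\pi^2},\qquad \beta_2=\frac{N}{64\pi^4},\qquad 
\beta_3=\frac{N^2(\kappa_c-\ell)}{768\pi^6}-\frac{N}{2048\pi^6}, \tag{1.4}
$$

where $\kappa_c=-\int dy\,c'(y)\ln y$. The last term is Rosner's scheme independent coefficient [8], which we import.

Thirdly, for all cutoffs, separated or not, **$\Phi$ is Borel summable if and only if $m=0$, and it then converges near $\lambda=0$.** If $m\neq0$, its Borel transform has simple poles at $3,6,9,\dots$, and

$$
\Phi_n=9m\,e^{-3\ell}\,\frac{(n-1)!}{3^n}\,\big[1+O(2^{-n})\big]. \tag{1.5}
$$

Every non-negative $K$ has $m>0$. For monotone $K$ the constant $9me^{-3\ell}$ is at least $3e^{-5}$. The argument of [4] therefore fails.

Several ingredients come from earlier work. Covariant background cutoffs are standard [9]. Propagators that depend only on slower gauge modes appear in [10]. Determinants replace regulator fields in [11], whose difficulties are analysed in [12]. Our treatment of the continuum limit follows [13, 14]. Shifman and Vainshtein [15] extracted $\beta_2$ from a current correlator in a constant field, and we extend that device to a Wilsonian bubble chain. The $1/N$ term is known in minimal subtraction [16] and in the momentum and on-shell schemes [17]. Renormalons in Wilsonian flows were discussed for scalar fields in [18].

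Our statements concern perturbative series and their sums. We do not settle Borel summability at a fixed value of $N$. Also, our flow is not of the seed action form used in [1, 4]; section 5.2 explains why it nevertheless tests the argument of [4].

Sections 2 and 3 construct the flow and its self-similar solution. Section 4 computes $\Phi$, and section 5 examines its sum.

## 2 Preparing QED for the ERG

We work in four Euclidean dimensions with hermitian γ matrices, and scale the coupling out of the connection. Set

$$
D_A=\gamma\cdot(p-A),\qquad P_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2,\qquad F^2=F_{\mu\nu}F_{\mu\nu},
$$

with $p=-i\partial$. A dot denotes $-\Lambda\partial_\Lambda$, and $\int_p=\int d^4p/(2\pi)^4$. Field independent terms are dropped throughout.

A *profile* is a smooth real function on $[0,\infty)$ that has compact support and equals one near the origin. We use three profiles, $c$, $K$ and $f$, with

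$$
0\le c\le1,\qquad f\,\theta=0,\qquad \operatorname{supp}K\subset[0,1].
$$

The last condition only fixes the unit of $\Lambda$. The functions $c$, $\theta$ and $f$ are evaluated at $k^2/\Lambda^2$. The filter $f$, which will drop out of β, defines the slow connection

$$
\hat A=A-(1-f)PA. \tag{2.1}
$$

This transforms exactly like $A$, and is quasilocal because $1-f$ vanishes near $k=0$. Its essential property is that a transverse fluctuation supported where $\theta\ne0$ leaves it unchanged.

Put $\hat D=D_{\hat A}$. As an operator, $K$ means $K(\hat D^2/\Lambda^2)$. The fermion propagator splits covariantly:

$$
\hat D^{-1}=C+h,\qquad C=K\hat D^{-1},\qquad h=(1-K)\hat D^{-1}. \tag{2.2}
$$

We also need $G(x)=-\int_x^\infty K(x')\,dx'/x'$. Near the origin, $G(x)=\ln x-\kappa$.

To show that our flow describes QED, we derive it from a regularised theory and then remove the regularisation. The bare gauge field $B$ has action $\int F^2/4g_0^2$. The fermions couple to

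$$
B_0=B-(1-c_0)PB,\qquad c_0=c(k^2/\Lambda_0^2).
$$

Their loops are Pauli-Villars regulated, with masses $M_i\propto\Lambda_0$ and weights $C_i$ obeying

$$
1+\sum_iC_i=\sum_iC_iM_i^2=\sum_iC_iM_i^4=0 .
$$

We write $\ln M^2=-\sum_iC_i\ln M_i^2$.

Fix $B$, build $\hat D$ from it, and let $Z$ be the fermion normalisation. Define

$$
b=D_{B_0}-\hat D,\qquad w=ZD_{B_0}-\hat D,\qquad T=w(1+hw)^{-1}.
$$

Integrating out the fermions with propagator $h$ gives

$$
E[B,\psi]=\exp\big(-\bar\psi T\psi+NL\big), \tag{2.3}
$$

where

$$
\begin{aligned}
L={}&\operatorname{Tr}\Big\{\ln\big[1+(Z^{-1}-1)K+hb\big]+\sum_iC_i\ln\big[1+(\hat D+iM_i)^{-1}b\big]\Big\}\\
&+\tfrac12\operatorname{Tr}\Big\{\ln\hat D^2-G(\hat D^2/\Lambda^2)+\sum_iC_i\ln(\hat D^2+M_i^2)\Big\}.
\end{aligned} \tag{2.4}
$$

The argument of the first logarithm equals $Z^{-1}(1+hw)$. The second line is the determinant of $\hat D$ with its low modes removed.

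The Wilsonian interaction $V$ follows by integrating out the fast transverse photons:

$$
e^{-V[A,\psi]}=\int d\mu_{g^2\theta P/k^2}(a)\,
\exp\Big(-\tfrac14\big(g_0^{-2}-g^{-2}\big)\!\int\! F[A+a]^2\Big)\,E[A+a,\psi]. \tag{2.5}
$$

Here $d\mu_\Delta$ is the normalised Gaussian measure with covariance $\Delta$. No gauge has been fixed. The longitudinal field is never integrated over, and $V$ is invariant under ordinary gauge transformations.

We impose the **renormalisation conditions** that the derivative expansion of $V$ contain neither $F^2$ nor $\bar\psi D_A\psi$. Appendix A shows that these fix $g_0$ and $Z$ as series in $g^2$, and that all vertices of $V$ are finite and smooth in momenta.

The bare partition function is recovered at every $\Lambda$ as

$$
\int d\mu_{g^2cP/k^2}(A)\;e^{\frac N2\operatorname{Tr}G(\hat D^2/\Lambda^2)}\int d\mu_C(\psi)\;e^{-V[A,\psi]}. \tag{2.6}
$$

Indeed, $\hat A$ does not depend on $a$, so the $\psi$ integral can be done first. It gives $\det(1+CT)^N$. Since

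$$
(1+CT)(1+hw)=Z\hat D^{-1}D_{B_0},
$$

the fermionic factors combine into the regulated $(\det D_{B_0})^N$. The photon covariances add up to $g^2P/k^2$, and the quadratic term in (2.5) converts $g$ into $g_0$. The same steps show that (2.6) reproduces all correlators of $F_{\mu\nu}$ at momenta where $c=1$.

## 3 A Finite ERG for QED

### 3.1 The Flow Equation

With the bare theory held fixed, set

$$
\eta=-\Lambda\partial_\Lambda\ln g^2,\qquad \zeta=-\Lambda\partial_\Lambda\ln Z,\qquad X=-\Lambda\partial_\Lambda\hat D=-\gamma\cdot\dot fPA,
$$

and define the kernels

$$
H=\dot h+hXh+\zeta hK,\qquad Q=\zeta(K-\tfrac12)+hX,\qquad \bar Q=\zeta(K-\tfrac12)+Xh. \tag{3.1}
$$

Let $\Delta_H$ be the fermionic Laplacian with kernel $H$, normalised so that

$$
\Delta_He^{-\bar\psi T\psi}=\big(\bar\psi THT\psi+N\operatorname{Tr}HT\big)e^{-\bar\psi T\psi}.
$$

Then $V$ obeys the closed equation

$$
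-\Lambda\partial_\Lambda e^{-V}=(\mathcal L_A+\mathcal L_\psi)\,e^{-V}, \tag{3.2}
$$

with

$$
\mathcal L_A=\frac{g^2}{2}\frac{\delta}{\delta A}\cdot\frac{(\dot\theta+\eta c\theta)P}{k^2}\cdot\frac{\delta}{\delta A}-\eta\,(\theta PA)\cdot\frac{\delta}{\delta A}-\frac{\eta}{4g^2}\int F^2, \tag{3.3}
$$

$$
\mathcal L_\psi=\Delta_H+(Q\psi)\cdot\frac{\delta}{\delta\psi}+(\bar\psi\bar Q)\cdot\frac{\delta}{\delta\bar\psi}+\bar\psi(X-\zeta\hat D)\psi-N(1+\zeta)\operatorname{Tr}K. \tag{3.4}
$$

To derive this, start with the fermions. We have $\dot w=\zeta(w+\hat D)-X$ and

$$
\dot T=-T\dot hT+(1-Th)\,\dot w\,(1-hT).
$$

Using $(1-Th)w=T$ and $h\hat D=1-K$, this becomes

$$
\dot T=-THT+TQ+\bar QT+\zeta\hat D-X. \tag{3.5}
$$

Next differentiate (2.4). The first logarithm gives $\operatorname{Tr}(HT-\zeta K-hX)$. Its $i$th partner gives $-C_i\operatorname{Tr}(\hat D+iM_i)^{-1}X$. The second line cancels the term $-hX$ and its partners, and the explicit $\Lambda$ in $G$ supplies $-\operatorname{Tr}K$. Hence

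$$
\dot L=\operatorname{Tr}HT-(1+\zeta)\operatorname{Tr}K. \tag{3.6}
$$

Equations (3.5) and (3.6) say that $\dot E=\mathcal L_\psi E$. The coefficients of $\mathcal L_\psi$ depend only on $\hat A$ and $X$, so this operator can be taken outside the $a$ integral.

In the photon sector, differentiating the measure in (2.5) gives a Laplacian with kernel $g^2(\dot\theta+\eta\theta)P/k^2$. Differentiating the quadratic term inserts $-(\eta/4g^2)\int F[A+a]^2$. In this insertion, Gaussian integration by parts replaces $a$ by $g^2(\theta P/k^2)\,\delta/\delta A$. The sum of the two contributions is (3.3).

The flow equation makes no reference to $\Lambda_0$ or to the regulator masses. Its kernels are gauge covariant and smooth in momenta. Moreover, **every loop integral in it runs over a compact region** when the external momenta are bounded. This is evident for (3.3) and for $\operatorname{Tr}K$. For $H$, observe that once all momenta on the fermion line exceed $\Lambda$, the vertices of $K$ vanish. Then $h=\hat D^{-1}$, and so $\dot h+hXh=0$. Thus (3.2) needs no preregularisation.

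### 3.2 The Weak Coupling Expansion

Write $V=\sum_{l\ge0}g^{2l}V_l$, $\eta=\sum_{l\ge1}\eta_lg^{2l}$ and $\zeta=\sum_{l\ge1}\zeta_lg^{2l}$. The expansion of (2.5) has the following properties.

1. The vertices are smooth, and those of $V_l$ have at most $2l+2$ spinor legs.
2. Every vertex of $V_0$ has at least one photon leg.
3. $V$ is invariant under gauge transformations, Euclidean motions and reflections, charge conjugation, flavour rotations and global chiral rotations.
4. $V$ obeys the renormalisation conditions.

We now prove that, as $\Lambda_0\to\infty$ at fixed $g$ and $\Lambda$, all $\eta_l$, $\zeta_l$ and all vertices converge. The vertices converge with all their derivatives, uniformly on compact sets. The limit is the unique self-similar solution of (3.2) with properties 1–4.

A vertex of $V_l$ with $n$ spinor legs and $r$ photon legs has dimension $d=4-r-3n/2$. Write it as $\Lambda^dv(p/\Lambda,t)$, where $t=\ln(\Lambda_0/\Lambda)$. By property 3, the only local terms of dimension at most four are $F^2$ and $\bar\psi D_A\psi$. Property 4 removes both. Hence the Taylor coefficients of $v$ of degree at most $d$ vanish for all $t$.

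Equation (3.2) takes the form

$$
(\partial_t+p\cdot\partial_p-d)\,v=\mathcal R(p,t), \tag{3.7}
$$

and the same Taylor coefficients of $\mathcal R$ vanish too. Order the vertices by increasing $l$, then decreasing $n$, then increasing $r$. Then $\mathcal R$ involves only earlier vertices, for the following reasons.

- Contributions carrying a factor $g^2$, $\eta$ or $\zeta$ involve vertices of smaller $l$. This includes those from the running of $g^{2l}$.
- The loop formed by $\Delta_H$ involves a vertex with $n+2$ spinor legs.
- In the remaining terms $V_l$ is joined to $V_0$ or to $X$, each of which takes up a photon leg.

The number $\zeta_l$ first occurs at $(l,n,r)=(l,2,0)$, and $\eta_{l+1}$ first occurs at $(l,0,2)$. Each is fixed there, in terms of earlier data, by the vanishing of the degree $d$ coefficient of $\mathcal R$.

Suppose all earlier vertices converge. Since loop momenta are bounded, $\mathcal R$ and any newly fixed number converge too. Integrating (3.7),

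$$
v(p,t)=e^{dt}v(e^{-t}p,0)+\int_0^tdt'\,e^{dt'}\,\mathcal R(e^{-t'}p,\,t-t'). \tag{3.8}
$$

By Taylor's theorem the first term is $O(e^{-t})$, and the integrand is $O(e^{-t'})$ uniformly in $t$. The same bounds hold for all momentum derivatives. Dominated convergence gives

$$
v(p,\infty)=\int_0^\infty dt'\,e^{dt'}\,\mathcal R(e^{-t'}p,\infty),
$$

which completes the induction.

For uniqueness, take the first vertex at which two self-similar solutions could differ. Their difference is smooth and homogeneous of degree $d$. It is therefore zero or a polynomial of degree $d$, and the polynomial has already been excluded.

We may thus compute the β function of the self-similar flow directly from (2.5).

## 4 Computing β at Order 1/N

### 4.1 The Starting Point

We measure momenta in units of $\Lambda$, and put $x=p^2$, $y=k^2$. We need the coefficient of $F^2$ in $V$. By smoothness and gauge invariance, it can be read off in a constant field. There $\hat A=A$, and $b=-c_0\,\gamma\cdot a$.

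Each closed fermion loop carries a factor $N$, and each photon line a factor $1/N$. The leading term is thus $-NL[A]$. Appendix B shows that

$$
\operatorname{Tr}\varphi(\hat D^2)\big|_{F^2}=\frac{\varphi(0)}{24\pi^2}\int F^2 \tag{4.1}
$$

for smooth, sufficiently decaying $\varphi$. With $\lambda_0=Ng_0^2/12\pi^2$, the renormalisation condition gives

$$
\lambda^{-1}=\lambda_0^{-1}+\ln(M^2/\Lambda^2)-\kappa+O(N^{-1}). \tag{4.2}
$$

At the next order there is one photon loop, dressed with any number of bubbles and of insertions of $g_0^{-2}-g^{-2}$. Photon lines carrying the soft external momentum vanish, because $\theta=0$ there. Fermion loops with three photon legs vanish by charge conjugation. Both background fields therefore attach to the same bubble. The only other contribution comes from $Z-1=O(1/N)$.

Up to the factor $Nc_0^2$, the bubble is

$$
\Pi_{\mu\nu}(k)=\int_p\operatorname{tr}\big[\gamma_\mu h(p+k)\gamma_\nu h(p)\big]+\text{regulator loops}. \tag{4.3}
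$$

Here $h(p)$ is the propagator in the constant field with its straight-line phase removed; the two phases cancel. Averaging over the direction of $k$, write

$$
P_{\mu\nu}\Pi_{\mu\nu}=t_0(y)+F^2t_2(y)+\dots
$$

By (4.2), the dressed photon line between two fermion vertices is $\mathcal G\,P_{\mu\nu}$, where

$$
\mathcal G=\frac{12\pi^2c_0^2}{N\,y\,q},\qquad q=\frac1{\lambda\theta}-u,\qquad 
u=\ln\frac{M^2}{\Lambda^2}-\kappa-\frac{4\pi^2c_0^2\,t_0}{y}. \tag{4.4}
$$

The photon loop contributes $\frac N2F^2\int_k\mathcal G\,t_2$ to the density of $V$.

To find $Z$, note that at $A=0$ and small $p$ the fermion two-point vertex is

$$
(Z-1)\,\gamma\cdot p-\int_k\mathcal G\,P_{\mu\nu}\,\gamma_\mu h(p+k)\gamma_\nu+O(N^{-2}).
$$

Averaged over directions, the part of $P_{\mu\nu}\gamma_\mu h(p+k)\gamma_\nu$ linear in $p$ is $\frac32K'(y)\,\gamma\cdot p$. Thus $Z-1=\frac32\int_k\mathcal GK'$. By (2.4) and (4.1), this adds $N(Z-1)F^2/24\pi^2$ to the density of $V$.

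Collecting terms, with $\int_k=\int y\,dy/16\pi^2$,

$$
\frac1\lambda=\frac1{\lambda_0}+\ln\frac{M^2}{\Lambda^2}-\kappa+\frac9{4N}\int_0^\infty\frac{dy}{y}\,\frac{\tau}{q}+O(N^{-2}),\qquad 
\tau=c_0^2\,y\,\big(8\pi^2t_2+K'\big). \tag{4.5}
$$

### 4.2 The Fermion Loop

The functions $t_0$ and $t_2$ are smooth for $y>0$. We now evaluate them exactly for $y>4$. In that range $p$ and $p'=p+k$ cannot both lie in the support of $K$.

Let $\varphi(x)=(1-K)/x$. Appendix B gives

$$
h(p)=\gamma\cdot p\;\varphi+Y(p)\,\varphi'+\frac{F^2}{12}\,\gamma\cdot p\;K'''+\dots,\qquad 
Y(p)=\tfrac i2\gamma_{[\alpha}\gamma_\mu\gamma_{\nu]}\,p_\alpha F_{\mu\nu}. \tag{4.6}
$$

The second order term has been averaged over orientations of $F$. This is legitimate because the photon line is rotation invariant.

With $z=p\cdot k$, and the same average understood, the Dirac traces are

$$
\begin{aligned}
P_{\mu\nu}\operatorname{tr}\big[\gamma_\mu\,\gamma\!\cdot\! p'\,\gamma_\nu\,\gamma\!\cdot\! p\big]&=-4U_0,& U_0&=x+3z+2z^2/y,\\
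P_{\mu\nu}\operatorname{tr}\big[\gamma_\mu Y(p')\gamma_\nu Y(p)\big]&=F^2U_1,& U_1&=x+z+\tfrac23(x-z^2/y).
\end{aligned}
$$

The basic angular averages in four dimensions are

$$
\Big\langle\frac1{p'^2}\Big\rangle=\frac1{\max(x,y)},\qquad 
\Big\langle\frac1{p'^4}\Big\rangle=\frac1{\max(x,y)\,|x-y|}.
$$

Substituting $2z=p'^2-x-y$, we obtain

$$
\Big\langle\frac{U_0}{p'^2}\Big\rangle=\frac{x^2}{2y^2}\quad(x<y),\qquad 
\Big\langle\frac{U_1}{p'^4}\Big\rangle=\begin{cases}x/(2y^2),&x<y,\\[2pt] 3/(2x),&x>y.\end{cases} \tag{4.7}
$$

Consider $t_0$ first. The terms without $K$ form the usual Pauli-Villars regulated polarisation. The term with two factors of $K$ vanishes. The two terms with one factor give

$$
\frac{8}{16\pi^2}\int dx\,K(x)\,\frac{x^2}{2y^2}=\frac{m}{4\pi^2y^2}.
$$

Therefore

$$
\frac{4\pi^2t_0}{y}=\ln\frac{M^2}{\Lambda^2}-\ln y+\frac53+\frac m{y^3}+\pi_0. \tag{4.8}
$$

Here $\pi_0$ comes from the regulator loops. It is a smooth function of $y\Lambda^2/\Lambda_0^2$ that vanishes at the origin.

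Apart from the regulator loops, $t_2$ has three parts. The product of the two $Y$ terms contains $\varphi'=-x^{-2}-(K/x)'$ on each line. Its $K$ independent part is

$$
\frac1{16\pi^2}\Big[\int_0^y\frac{dx}{2y^2}+\int_y^\infty\frac{3\,dx}{2x^2}\Big]=\frac1{8\pi^2y},
$$

in agreement with [15]. Its part linear in $K$ is

$$
\frac2{16\pi^2}\int x\,dx\,\Big(\frac Kx\Big)'\frac{x}{2y^2}=-\frac1{8\pi^2y^2}\int dx\,K .
$$

Finally, the last term of (4.6), placed on either line, gives

$$
-\frac{2}{3}\,\frac1{16\pi^2}\int x\,dx\,K'''\,\frac{x^2}{2y^2}=+\frac1{8\pi^2y^2}\int dx\,K .
$$

The two cutoff dependent parts cancel, and so

$$
8\pi^2y\,t_2=1+\tau_0. \tag{4.9}
$$

The regulator term $\tau_0$ has the same properties as $\pi_0$.

As $\Lambda_0\to\infty$, both $u$ and $\tau$ tend to functions of $y$ alone. We have found that

$$
\tau=1,\qquad u=\ln y-\ell-\frac m{y^3}\qquad(y>4). \tag{4.10}
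$$

### 4.3 The Λ-derivative

We differentiate (4.5) at fixed $\lambda_0$ and fixed dimensionful photon momentum, before removing $\Lambda_0$. Choose $y_1>4$ beyond the support of $c$.

For $y\le y_1$, the integrand is supported on a compact set away from zero, so the limit is immediate. By (4.2), the derivative $\Lambda^2d/d\Lambda^2$ acts on $\tau/q$ as $-y\partial_y+\lambda^2\partial_\lambda$, up to $O(1/N)$.

For $y>y_1$, equations (4.2), (4.4) and (4.8) give

$$
q=\lambda_0^{-1}+c_0^2\Big[\ln\frac{M^2}{y\Lambda^2}+\frac53+\pi_0+\frac m{y^3}\Big].
$$

Only the term $m/y^3$ depends on $\Lambda$, and $\tau$ does not depend on it at all. Hence

$$
\Lambda^2\frac{d}{d\Lambda^2}\frac\tau q=-\frac{3m\,c_0^2\,\tau}{y^3q^2}. \tag{4.11}
$$

On the support of $c_0$, $\tau$ is bounded and $|u|\le\text{const}\,(1+\ln y)$, uniformly in $\Lambda_0$. To see this, note that $\ln(M^2/\Lambda^2)=\ln y+O(1)$ wherever $0<c_0<1$. Each order in $\lambda$ of (4.11) is thus bounded by $y^{-3}$ times a polynomial in $\ln y$, and dominated convergence applies. In the limit, (4.11) again equals $(-y\partial_y+\lambda^2\partial_\lambda)(\tau/q)$.

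Comparing with (1.1), we arrive at

$$
\Phi(\lambda)=\int_0^\infty\frac{dy}y\,\big(y\partial_y-\lambda^2\partial_\lambda\big)\,\frac{\lambda\,\theta(y)\,\tau(y)}{1-\lambda\,\theta(y)\,u(y)} \tag{4.12}
$$

for all profiles. For separated cutoffs, $\theta$ vanishes unless $y>4$. Substituting (4.10) then gives (1.3).

### 4.4 The First Three Coefficients

At first order in $\lambda$, the integrand of (4.12) is a total derivative:

$$
\Phi_1=\big[\theta\tau\big]_0^\infty=1 .
$$

This gives $\beta_2$ in (1.4), manifestly independent of the profiles. At second order, for separated cutoffs,

$$
\Phi_2=\lim_{y_*\to\infty}\Big[u(y_*)-\int_0^{y_*}\frac{dy}{y}\,\theta\Big]=\kappa_c-\ell .
$$

This gives the $N^2$ term of $\beta_3$.

The remaining term of $\beta_3$ is linear in $N$, and the usual argument shows it to be scheme independent. By (2.6) and section 3.2, $g$ is a renormalised coupling of ordinary QED. It is therefore related to the $\overline{\rm MS}$ coupling $\bar g$ by

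$$
g^{-2}=\bar g^{-2}+N(d_0+d_1\bar g^2)+O(\bar g^4).
$$

The constants $d_0$ and $d_1$ do not depend on $N$, since the relevant graphs have one fermion loop. It follows that

$$
\beta_3-\bar\beta_3=N(d_0\beta_2-d_1\beta_1),
$$

which is proportional to $N^2$. The known value [8, 19] is $\bar\beta_3=-(2N+44N^2/9)/(16\pi^2)^3$. Its linear term completes (1.4).

## 5 Resummability

### 5.1 The Borel Plane

In this section the profiles are arbitrary. Define

$$
\hat\Phi(s)=\sum_{n\ge1}\Phi_n\frac{s^{n-1}}{(n-1)!},
$$

so that the Borel sum, when it exists, is $\int_0^\infty ds\,e^{-s/\lambda}\hat\Phi(s)$.

Split (4.12) at $y_1$. The lower part is analytic at $\lambda=0$, since $\theta u$, $\theta\tau$ and their derivatives are bounded there. Its Borel transform is entire and of exponential type. By (4.10), the upper part is

$$
3m\int_{y_1}^\infty\frac{dy}{y^4}\,\frac{\lambda^2}{(1-\lambda u)^2}. \tag{5.1}
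$$

If $m=0$ this vanishes, and $\Phi$ has a non-zero radius of convergence.

Now let $m\ne0$. The Borel transform of $\lambda^2/(1-\lambda u)^2$ is $s\,e^{su}$. For $|s|<3$, absolute convergence allows us to transform under the integral. Expanding the factor $\exp(-ms/y^3)$ then gives the transform of (5.1):

$$
3ms\,e^{-s\ell}\sum_{j\ge1}\frac{(-ms)^{j-1}}{(j-1)!}\,\frac{y_1^{\,s-3j}}{3j-s}. \tag{5.2}
$$

This series defines a meromorphic function on the whole plane. Its only singularities are simple poles at $s=3j$, where

$$
\hat\Phi(s)\sim\frac{R_j}{3j-s},\qquad R_j=-\frac{3\,(-3j\mu)^j}{(j-1)!},\qquad \mu=m\,e^{-3\ell}. \tag{5.3}
$$

No residue vanishes, so $\Phi$ is not Borel summable. The first pole has $R_1=9\mu$, and the next lies at $s=6$. This proves (1.5). Neither $c$ nor $f$ affects the residues.

If $K$ is monotone, $-K'(x)\,dx$ is a probability measure. Jensen's inequality gives

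$$
3m=-\int dx\,K'(x)\,x^3\ge e^{3\kappa},\qquad\text{hence}\qquad R_1\ge3e^{-5}. \tag{5.4}
$$

The bound is approached as the cutoff becomes sharp.

The ambiguity of the sum can also be found exactly. The function (5.2) is exponentially bounded away from its poles. For small $\lambda$, the Laplace integrals taken above and below the positive axis therefore exist. Up to the choice of sign, they differ by

$$
2\pi i\sum_{j\ge1}R_j\,e^{-3j/\lambda}=\frac{6\pi i\,W}{(1+W)^3},\qquad We^W=3\mu\,e^{-3/\lambda}. \tag{5.5}
$$

Here we applied $(\xi\partial_\xi)^2$ to Lambert's series $W(\xi)=\sum_{j\ge1}(-j)^{j-1}\xi^j/j!$. In terms of the one-loop Landau scale $\Lambda_L^2=\Lambda^2e^{1/\lambda}$, the ambiguity is a power correction of order $(\Lambda/\Lambda_L)^6$.

### 5.2 Consequences

The argument of [4] draws two facts from the flow equation. One is that the Wilsonian vertices are quasilocal. The other is that $g^{-2}$, added to the one-particle irreducible two-point function built from those vertices, is independent of $\Lambda$. It then infers from the infrared logarithms of this function that β contains no terms exponentially small in $g^2$, and hence that β is resummable.

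Both facts hold for our flow, by section 3.2 and (2.6). The reasoning is also insensitive to the number of flavours, and would apply order by order in $1/N$. Equation (5.5) shows that its conclusion is false.

The gap can be located. The Λ-independence of the two-point function keeps its form when an exponentially small term is added to $g^{-2}$ and subtracted from the rest. Such a redefinition changes β by an exponentially small term, so the identity cannot forbid one. In equation (10) of [4], the apparently uncancelled logarithms can cancel against the nonperturbative part of β multiplied by the perturbative logarithms of the denominator.

We can also constrain the theory at finite $N$. Define $\Phi^{(N)}$ by absorbing the $O(N^{-2})$ terms of (1.1) into $\Phi$. Its coefficients tend to $\Phi_n$ as $N\to\infty$. If $m\neq0$, the Borel transforms of the $\Phi^{(N)}$ cannot be analytic and bounded, uniformly in $N$, on any connected neighbourhood of $[0,3]$. Otherwise Vitali's theorem would make $\hat\Phi$ regular at $s=3$.

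Finally, the convergent alternative does occur. Under a variation of $K$ supported inside $(0,1)$,

$$
\delta m=\int dx\,x^2\,\delta K,\qquad \delta\ell=\int\frac{dx}{x}\,\delta K .
$$

These functionals are linearly independent. Profiles that change sign therefore realise every pair $(m,\ell)$.

Take $m=0$, and let $c$ decrease monotonically from one to zero on $[y_0,y_1]$, with $y_0\ge4$. Choose $\rho=\ell-\ln y_1>0$. The denominator of (1.3) is then at least $(1+\lambda\theta\rho)^2$ for $\lambda>0$. The sum of the series is analytic along the whole positive axis. Bounding the two terms of the numerator separately gives

$$
-\frac{\lambda}{4\rho}\ln\frac{y_1}{y_0}\;\le\;\Phi(\lambda)\;\le\;\frac1\rho. \tag{5.6}
$$

The β function truncated at this order thus has no non-trivial zero for $g^2<64\pi^2\rho/[3\ln(y_1/y_0)]$, whatever the value of $N$. In minimal subtraction the same order is singular at $\lambda=5/2$, and produces a zero just below that value [16]. The present schemes give explicit support to the view that this zero is an artefact [20].

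## A Regularisation

Expand a smooth function $\varphi(\hat D^2)$ in powers of $\hat A$. Each vertex is a finite sum of polynomials in the momenta, multiplied by divided differences of $\varphi$ at the squared momenta along the fermion line. The vertices are therefore smooth. They vanish if all those squared momenta lie beyond the support of $\varphi$. The smoothness applies to $K$, to $h$, and to the second line of (2.4), because $(1-K)/x$ and $\ln x-G(x)$ are smooth at zero.

In (2.4), we route the loop momentum identically in each term and its partners. At large loop momentum $K$ drops out, and the integrand becomes an ordinary Pauli-Villars sum. After the Dirac trace it is even in the masses. The conditions on the $C_i$ remove the terms of order $M_i^0$, $M_i^2$ and $M_i^4$. Each trace, and each of its momentum derivatives, then converges absolutely. This justifies the gauge invariance of $L$. It also justifies the cyclic rearrangements leading to (3.6), which are applied to a term and its partners together.

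In the graphs of (2.5), every photon chain ending on a fermion line carries a factor $c_0$. All remaining loop momenta are therefore bounded. The projector $P$ always comes with a factor that vanishes near $k=0$, so these graphs are smooth. A connected graph with $l$ photon lines has at most $l+1$ open fermion lines. At order $g^0$ we have $Z=1$ and $w=O(A)$. This establishes properties 1 and 2 of section 3.2. Property 3 is manifest in (2.3)–(2.5); for the chiral rotations, note that $T$ anticommutes with $\gamma_5$.

Lastly, write

$$
Z=1+\sum_{l\ge1}z_lg^{2l},\qquad g_0^{-2}-g^{-2}=\sum_{l\ge0}\delta_lg^{2l}.
$$

At order $g^{2l}$, the number $z_l$ enters the coefficient of $\bar\psi D_A\psi$ with unit weight, and $\delta_l$ does not enter it. Once $z_l$ is fixed, $\delta_l$ enters the coefficient of $F^2/4$ with unit weight. The renormalisation conditions thus have a unique solution. Inverting the second series defines $g(\Lambda)$ at fixed $g_0$.

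## B The Propagator in a Constant Field

In a constant field, the kernel of a function of $\hat D$ is a straight-line phase times a translation invariant function. We call the Fourier transform of the latter its symbol.

Put $\sigma=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$. Schwinger's heat kernel [21] gives the symbol of $e^{-t\hat D^2}$ as

$$
e^{-tx}\Big[1-t\sigma+\tfrac12t^2\sigma^2-\tfrac14t^2F^2+\tfrac13t^3(F_{\mu\nu}p_\nu)^2+O(F^3)\Big]. \tag{B.1}
$$

At each order in $F$, the symbol of $\varphi(\hat D^2)$ is a finite differential expression in $\varphi$. It therefore follows from (B.1) by the replacement $t^ne^{-tx}\to(-d/dx)^n\varphi$.

Averaging over orientations replaces $F_{\mu\nu}F_{\alpha\beta}$ by $\frac1{12}F^2(\delta_{\mu\alpha}\delta_{\nu\beta}-\delta_{\mu\beta}\delta_{\nu\alpha})$. In particular,

$$
\sigma^2\to\tfrac12F^2,\qquad (F_{\mu\nu}p_\nu)^2\to\tfrac14xF^2,\qquad i\gamma_\mu F_{\mu\nu}p_\nu\,\sigma\to-\tfrac14F^2\,\gamma\cdot p .
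$$

The second order symbol of $\varphi(\hat D^2)$ becomes $-\frac1{12}F^2x\varphi'''$. Taking the trace and integrating over $p$ gives (4.1).

Multiplication by $\hat D$ acts on symbols as $\gamma_\mu\big(p_\mu+\frac i2F_{\mu\nu}\,\partial/\partial p_\nu\big)$. Applied to (B.1), it gives at first order

$$
-t\,e^{-tx}\big(\gamma\cdot p\;\sigma+i\gamma_\mu F_{\mu\nu}p_\nu\big)=-t\,e^{-tx}\,Y(p).
$$

At second order, after averaging, it gives $F^2\,\gamma\cdot p\;e^{-tx}(t^3x/12-t^2/4)$. For general $\varphi$ these become $Y\varphi'$ and $-\frac1{12}F^2\,\gamma\cdot p\,(x\varphi)'''$. Setting $x\varphi=1-K$ yields (4.6).

For the trace defining $U_1$, write $Y(p)=\pm i\,\gamma\cdot v(p)\,\gamma_5$, where $v_\beta(p)=p_\alpha\tilde F_{\alpha\beta}$ and $\tilde F$ is the dual field. The trace equals

$$
4\big[v(p)\cdot v(p')+2\,(v(p)\cdot k)^2/y\big].
$$

Its average is $F^2\big[p\cdot p'+\frac23(x-z^2/y)\big]$, as used in section 4.2.
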